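\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
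\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Removing the Exit Space of a Dissipative Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the extensions of a dissipative operator $A$ in its own Hilbert space $\cH$ with its maximally dissipative extensions in larger spaces. Apart from a trivial case, the dissipative extensions in $\cH$ approximate all of the latter if and only if $\cD(A)+\ran(A)\neq\cH$. Our main result is exact. If $A$ is symmetric, with infinite defect and compactly embedded domain, then every maximally dissipative extension in a larger space is similar to an extension in $\cH$, by an operator arbitrarily close to a unitary one. The same holds for $A=S+iV$ under a controllability assumption. Two applications to bounded domains of dimension $d\geq2$ are given. Weyl's law is the threshold for a regular sequence to be the spectrum of a realization of the Laplacian with a Riesz basis of eigenfunctions. The Schr\"odinger, heat and wave equations have time-independent dissipative boundary conditions under which all solutions vanish in finite time.
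\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to determine which operators occur as extensions of a given dissipative operator $A$. An extension contains a copy of $A$. We show that, up to similarity, this obvious restriction is the only one for a class of operators which includes the minimal Laplacian on every bounded open set in $\R^d$, $d\geq2$. The extensions we obtain are in general non-proper in the sense of Fischbacher \cite{F1}.

\subsection{Dissipative extensions and their spectra}
All Hilbert spaces are complex and separable, with inner products that are linear in the second argument. A densely defined operator $A$ is \emph{dissipative} if $\Imag\langle f,Af\rangle\geq0$ on $\cD(A)$. Phillips \cite{Phillips} showed that $A$ has maximally dissipative extensions $\widehat A$, and that these are precisely the extensions for which $i\widehat A$ generates a contraction semigroup. For differential operators, they play the role of absorbing boundary conditions.

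Much is known about how to parametrize them. Crandall \cite{Crandall} did so by means of the Cayley transform. For $A=S+iV$, with $S$ and $V\geq0$ symmetric, more explicit descriptions are due to Crandall and Phillips \cite{CP}, to Fischbacher, Naboko and Wood \cite{FNW}, and to Fischbacher \cite{F1,F2}. Complete non-selfadjointness of such extensions is studied in \cite{FPW}.

A parametrization does not tell us which spectra or which dynamics can occur. For selfadjoint extensions of a symmetric operator with infinite defect, this inverse problem has been studied by Albeverio, Brasche, Malamud, Neidhardt and Weidmann \cite{BNW,ABN,ABMN}; see also \cite{BK}. Their results prescribe the part of the extension in a spectral gap of the symmetric operator, or in several gaps under a condition on the Weyl function. Here we prescribe the whole operator.

On the dynamical side, the extreme case is that solutions vanish in finite time. Individual disappearing solutions have been studied since the work of Majda \cite{Majda}; see \cite{CPR}. Extinction of all solutions is well understood for hyperbolic systems on an interval \cite{KL}. The heat equation can be stabilized in finite time by feedback laws which depend on time \cite{CN,Xiang}. The contractive boundary conditions for the Schr\"odinger equation have recently been parametrized in \cite{Frolov}, and to our knowledge none was known to absorb every state in finite time.

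\subsection{The extensions of Naimark}
Following Naimark \cite{Naimark} and Shtraus \cite{Shtraus}, one may also extend $A$ to an operator $B$ in a larger space $\cK\supset\cH$. Seen from $\cH$, such a $B$ is a boundary condition that depends on the spectral parameter. In other words it has a memory, which is stored in the \emph{exit space} $\cK\ominus\cH$.

These extensions are easy to find. If $A$ is the minimal Laplacian on $\Omega$, we may take the Dirichlet Laplacian on any larger domain, and we may add to it any maximally dissipative operator as a direct summand. The question is whether the exit space is really needed.

\subsection{Our approach}
We store the exit space in vectors of $\cH$ that almost belong to $\ker(A^*-\lambda)$ for all $\lambda$ in a large disc. For the Laplacian, these are harmonic functions concentrated near the boundary. This gives approximate statements rather directly, and Theorem \ref{thm:approx} shows that $\cD(A)+\ran(A)\neq\cH$ is the exact condition for them.

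The difficulty is to make the intertwining relation exact. We are able to add rank-one terms to an intertwining operator, but not to delete what it already does on such a vector. Lemma \ref{lem:rot} overcomes this by a long chain of small rotations, a discrete relative of Liv\v sic's triangular model. It leads to our main result, Theorem \ref{thm:main}: if $A$ is symmetric, with infinite defect and compactly embedded domain, then a maximally dissipative operator is similar to an extension of $A$ in $\cH$ if and only if it contains an isomorphic copy of $A$. For an isometric copy, the similarity is arbitrarily close to a unitary operator. The same holds for non-symmetric $A$ under a controllability condition. Examples \ref{ex:rigid} and \ref{ex:blaschke} show that unitary equivalence can fail and that the extra condition cannot be omitted.

In Section \ref{sec:appl}, we apply this to the inverse eigenvalue problem for the Laplacian. In Section \ref{sec:ext}, we reach exact unitary equivalence when $B$ generates a nilpotent shift. This gives maximally dissipative extensions with $e^{iT\widehat A}=0$. All these extensions are produced by a limiting procedure, and we make no claim that the boundary conditions are local or explicit.

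\section{Definitions and known results}
Throughout, $A$ is a closed dissipative operator in $\cH$, and $\cD(A)$ carries the graph norm. We write $k\otimes h$ for the operator $f\mapsto\langle h,f\rangle k$. Integrals of operators are taken in the strong sense.

\begin{definition}
Let $B$ be maximally dissipative in $\cK$. We denote by $\cI(A,B)$ the space of bounded operators $X:\cH\to\cK$ with $XA\subset BX$. If $\cH\subset\cK$ and $A\subset B$, we call $B$ an \textbf{exit space extension} of $A$. It is \textbf{canonical} if $\cK=\cH$.
\end{definition}

Since $B$ is closed, $\cI(A,B)$ is closed under strong limits. The operator $B$ is similar to an extension of $A$ in $\cH$ if and only if $\cI(A,B)$ contains a bijection $X$, and the extension is then $X^{-1}BX$.

Next, we fix notation for the Cayley transform. Let $\cC:=\ran(A+i)$, let $P$ be the orthogonal projection onto $\cC$, and let $Q_\lambda$ be the orthogonal projection onto $\ran(A-\lambda)^\perp=\ker(A^*-\overline\lambda)$. Put
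\[
K:=(A+i)^{-1}:\cC\to\cH,\qquad C:=I-2iK,\qquad C_0:=CP,\qquad D_*:=(I-C_0C_0^*)^{1/2}.
\]
If $C_B:=I-2i(B+i)^{-1}$, then $X\in\cI(A,B)$ if and only if $XC=C_BX$ on $\cC$.

\begin{proposition}[\cite{Phillips,Crandall,SzNF}]\label{prop:cayley}
The map $B\mapsto C_B$ is a bijection between the exit space extensions of $A$ in $\cK$ and the contractions on $\cK$ which extend $C$ and have no non-zero fixed vector. Every fixed vector of a contraction extending $C$ is orthogonal to $\cH$. The contractions on $\cH$ which extend $C$ are the operators
\begin{equation}\label{eq:crandall}
C_0+D_*\Gamma(I-P),\qquad\|\Gamma\|\leq1.
\end{equation}
The last statement holds for any contraction $C:\cC\to\cH$.
\end{proposition}

Finally, we recall a notion from control theory.

\begin{definition}
A \textbf{propagator} for $A$ on an interval is a strongly continuous family of bounded operators $\Psi(t)$ on $\cH$ such that
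\[
\frac{d}{dt}\Psi(t)f=i\Psi(t)Af\qquad\text{for all }f\in\cD(A).
\]
We call $A$ \textbf{null controllable in time} $\tau$ if it has a propagator on $[0,\tau]$ with $\Psi(0)=I$ and $\Psi(\tau)=0$.
\end{definition}

In this case $w(t)=\Psi(t)^*g$ is a weak solution of $w'=-iA^*w$ which leads from $g$ to $0$. For a minimal differential operator, no boundary condition is imposed on $w$, and its boundary values act as the control.

\section{The condition $\cD(A)+\ran(A)\neq\cH$}
We first decide when the exit space can be removed approximately.

\begin{theorem}\label{thm:approx}
Assume that $A$ has more than one canonical extension. Then the following are equivalent:
\begin{enumerate}
\item[i)] $\cD(A)+\ran(A)\neq\cH$.
\item[ii)] For every exit space extension $B$, there are canonical extensions $A_n$ and unitary operators $W_n:\cH\to\cK$ such that $W_nf\to f$ for all $f\in\cH$ and
\[
W_n(A_n+i)^{-1}W_n^*-(B+i)^{-1}
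\]
is compact and tends to $0$ in norm.
\item[iii)] For every exit space extension $B$, there are canonical extensions $A_n$ such that $(A_n-z)^{-1}$ converges weakly to $P_\cH(B-z)^{-1}\!\upharpoonright_\cH$ whenever $\Imag z<0$.
\end{enumerate}
If these hold and $B$ is selfadjoint, then the $A_n$ can be chosen selfadjoint.
\end{theorem}

\begin{proof}
We have $\cD(A)+\ran(A)=\cC+\ran(K)$. This equals $\cH$ if and only if $(I-P)K$ maps onto $\cC^\perp$, that is, if and only if $K^*$ is bounded below on $\cC^\perp$. On $\cC^\perp$ we have $C_0^*=2iK^*$, which is injective because $\cD(A)$ is dense.

i) $\Rightarrow$ ii). By the spectral theorem, there is an orthonormal sequence $h_j\in\cC^\perp$ with $\sum_j\|C_0^*h_j\|<\infty$. Let $\cM_n$ be the closed span of $\{h_j:j\geq n\}$. Let $W_n$ be the identity on $\cH\ominus\cM_n$, and let it map $\cM_n$ unitarily onto $\cM_n\oplus(\cK\ominus\cH)$. Then $W_nf\to f$. The contraction $C_n':=W_n^*C_BW_n$ satisfies
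\[
C_n'P-C_0=(W_n^*-I)P_{\cM_n}C_0,
\]
which is compact and has norm at most $2\sum_{j\geq n}\|C_0^*h_j\|$.

By \eqref{eq:crandall}, applied to $C_n'\!\upharpoonright_\cC$, we can write $C_n'=C_n'P+D_{*,n}\Gamma_n(I-P)$ with $D_{*,n}=(I-C_n'PC_n'^*)^{1/2}$. Approximating the square root by polynomials, we see that $D_{*,n}-D_*$ is compact and tends to $0$ in norm. The same then holds for $C_n-C_n'$, where
\begin{equation}\label{eq:Cn}
C_n:=C_0+D_*\Gamma_n(I-P).
\end{equation}
We take for $A_n$ the canonical extension with Cayley transform $C_n$.

If $B$ is selfadjoint, then $C$ is isometric and $C_n'$ is unitary. Hence $C_n^*C_n-I$ is compact, tends to $0$ and vanishes on $\cC$. For large $n$, we may replace $C_n$ by the unitary operator $C_n(C_n^*C_n)^{-1/2}$.

ii) $\Rightarrow$ iii). This follows since $W_nA_nW_n^*\to B$ in the norm resolvent sense and $W_nf\to f$.

iii) $\Rightarrow$ i). Suppose that $\|C_0^*h\|\geq\delta\|h\|$ on $\cC^\perp$ for some $\delta>0$. Then $\|(I-P)D_*\|^2\leq1-\delta^2$. Since there is more than one canonical extension, we can choose unit vectors $e\in\cC^\perp$ and $\gamma\in(\ker D_*)^\perp$. The operator
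\[
\widetilde C(x,c):=(C_0x+cD_*\gamma,\langle e,x\rangle)
\]
on $\cH\oplus\C$ is a contraction, because $C_0C_0^*+D_*^2=I$. It extends $C$ and does not fix $(0,1)$, so it is the Cayley transform of an exit space extension.

Take $A_n$ as in iii), and write their Cayley transforms in the form \eqref{eq:Cn}. By Vitali's theorem, the derivatives of the resolvents converge weakly as well. Hence $C_ne\to P_\cH\widetilde Ce=0$ and $C_n^2e\to P_\cH\widetilde C^2e=D_*\gamma$ weakly. On the other hand,
\[
C_n^2e=C_0C_ne+D_*\Gamma_n(I-P)D_*\Gamma_ne.
\]
Passing to a subsequence, we get $D_*\gamma=D_*\gamma'$ with $\|\gamma'\|^2\leq1-\delta^2$. This contradicts the choice of $\gamma$.
\end{proof}

\section{The main result}
A small compact perturbation can change the spectral type of an operator and, in the non-selfadjoint case, much of its spectrum. To get rid of it, we assume the following:
\begin{enumerate}
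\item[(C)] The embedding $\cD(A)\to\cH$ is compact and $\dim\ker(A^*-i)=\infty$.
\end{enumerate}
Under the first half of (C), every $A-\lambda:\cD(A)\to\cH$ is a compact perturbation of $A+i$. It therefore has closed range and finite-dimensional kernel, and the second half can be checked with any point in place of $i$. For non-symmetric operators, we will also use:
\begin{enumerate}
\item[(N)] Either $A$ is null controllable in every positive time, or $A$ is null controllable in some time and the form $\Imag\langle f,Af\rangle$ is bounded.
\end{enumerate}

\begin{definition}
A linear space $\cJ$ of bounded operators from $\cH$ to $\cK$ is \textbf{rich} if there is a weakly null sequence of unit vectors $h_n\in\cH$ such that, in operator norm,
\begin{equation}\label{eq:rich}
\dist(k\otimes h_n,\cJ)\to0\qquad\text{for every }k\in\cK.
\end{equation}
\end{definition}

It is enough to verify \eqref{eq:rich} for $k$ in a total set. Richness is not affected if the norm of $\cH$ is replaced by an equivalent Hilbert norm. The proof of the theorem rests on three lemmas.

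\begin{lemma}\label{lem:rot}
Let $\cJ$ be rich, let $W:\cH\to\cK$ be an isometry and let $\cF\subset\cH$ be a finite-dimensional subspace. For any $k\in\cK$ and $\eps>0$, there are an isometry $W':\cH\to\cK$ and $Y\in\cJ$ such that
\[
W'=W\text{ on }\cF,\qquad\dist(k,\ran W')<\eps,\qquad\|W'-W-Y\|<\eps.
\]
\end{lemma}

\begin{proof}
After adding $W^*k$ to $\cF$, we only need to approximate $k-WW^*k$. We may thus assume that $k$ is a unit vector orthogonal to $\ran W$. Choose $0<c<1$ with $1-c<\eps/2$, put $s:=\sqrt{1-c^2}$, and choose $N$ with $c^N<\eps$.

Starting from $u_0:=k$, we proceed inductively for $j=1,\dots,N$. Given $u_{j-1}$, we choose a unit vector $e_j$, orthogonal to $\cF$ and to $e_1,\dots,e_{j-1}$, and an operator $Y_j\in\cJ$ with
\[
\|u_{j-1}\otimes e_j-Y_j\|<\frac{\eps}{2N}.
\]
This is possible by \eqref{eq:rich}: since $h_n$ is weakly null, the orthogonality can be achieved by a change of $h_n$ which tends to $0$ in norm. We then put
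\[
w_j:=c\,We_j+s\,u_{j-1},\qquad u_j:=-s\,We_j+c\,u_{j-1}.
\]
Each step is a plane rotation. Hence $w_1,\dots,w_N,u_N$ is an orthonormal basis of $\spann\{k,We_1,\dots,We_N\}$, and $\langle u_N,k\rangle=c^N$.

Define $W'e_j:=w_j$, and $W':=W$ on the orthogonal complement of the $e_j$. Then $W'$ is an isometry, $\dist(k,\ran W')=c^N$, and
\[
W'-W=(c-1)\sum_{j=1}^NWe_j\otimes e_j+s\sum_{j=1}^Nu_{j-1}\otimes e_j.
\]
The first term has norm $1-c$, independently of $N$. Thus $Y:=s\sum_jY_j$ has the required property.
\end{proof}

\begin{lemma}\label{lem:prop}
Assume (C), let $A$ be null controllable in time $\tau$ and let $\theta>\tau$. Then there is a propagator on the interval between $0$ and $\theta$ such that $\Psi(0)=I$, $\Psi(\theta)=0$ and $\int_0^t\Psi(s)\,ds$ is compact for every $t$. If the form $\Imag\langle f,Af\rangle$ is bounded, the same holds for every $\theta<-\tau$.
\end{lemma}

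\begin{proof}
The compact operator $\widehat K:=KP+K^*(I-P)$ extends $K$ and satisfies
\[
\Imag\langle x,\widehat Kx\rangle=\Imag\langle Px,KPx\rangle\leq0.
\]
Hence $\ker\widehat K=\ker\widehat K^*$, which is trivial since $\ran\widehat K\supset\cD(A)$. So $\widehat K^{-1}$ is a maximally dissipative extension of $A+i$. It follows that $iA$ has an extension with compact resolvent which generates a $C_0$-semigroup $U(t)$. The operators $F(t):=\int_0^tU(s)\,ds$ are compact and depend norm continuously on $t$.

Let $\Psi_0$ be the given propagator, extended by $0$ for $t>\tau$. With $\delta:=\theta-\tau$, put
\[
\Psi(t):=\Big(1-\frac t\delta\Big)_+U(t)+\frac1\delta\int_0^{\min(t,\delta)}U(s)\Psi_0(t-s)\,ds.
\]
Differentiation shows that $\Psi$ is a propagator, and clearly $\Psi(0)=I$ and $\Psi(\theta)=0$. The integral over $[0,t]$ of the first term is compact, by an integration by parts. That of the second term equals
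\[
\frac1\delta\int_0^tF(\min(\delta,t-\sigma))\Psi_0(\sigma)\,d\sigma.
\]
This is compact too, as one sees by approximating the first factor uniformly by step functions.

If the imaginary part is bounded, then $-A+i\beta$ is dissipative for some $\beta>0$. As above, $-iA$ has an extension with compact resolvent which generates a semigroup $U_-(t)$. The family $U_-(t)-U_-(\tau)\Psi_0(\tau-t)$ is a propagator for $-A$ on $[0,\tau]$ which leads from $I$ to $0$. We apply the previous construction to it and reverse time.
\end{proof}

\begin{lemma}\label{lem:rich}
Assume (C) and let $B$ be maximally dissipative in $\cK$. Then $\cI(A,B)$ is rich in each of the following cases:
\[
\text{a) $B$ is normal,}\qquad\text{b) $A$ is symmetric,}\qquad\text{c) $A$ satisfies (N).}
\]
\end{lemma}

\begin{proof}
Let $\{h_n\}$ be an orthonormal sequence in $\ker A^*$. Fix $\lambda\in\C$. The unit vectors of $\ran(A-\lambda)$ are of the form $(A-\lambda)f$, with $f$ in a bounded subset of $\cD(A)$, and $\langle h_n,(A-\lambda)f\rangle=-\lambda\langle h_n,f\rangle$. By compactness, this tends to $0$ uniformly in $f$. Hence
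\begin{equation}\label{eq:layer}
\|Q_\lambda h_n-h_n\|\to0\qquad\text{for every }\lambda\in\C.
\end{equation}

a) Given $k$, identify the reducing subspace generated by $k$ with $L^2(\sigma)$, where $\sigma$ is a finite measure, $k=1$ and $B$ is multiplication by $\lambda$. Regard $T_\lambda:=A-\lambda$ as a bounded operator from $\cD(A)$ to $\cH$. Then $Q_\lambda$ is the strong limit of $(I+mT_\lambda T_\lambda^*)^{-1}$ as $m\to\infty$, so $\lambda\mapsto Q_\lambda h_n$ is Borel measurable. Put
\[
(Y_nf)(\lambda):=\langle Q_\lambda h_n,f\rangle.
\]
Since $(Y_nAf)(\lambda)=\lambda(Y_nf)(\lambda)$, we have $Y_n\in\cI(A,B)$. By \eqref{eq:layer} and dominated convergence,
\[
\|Y_n-k\otimes h_n\|^2\leq\int\|Q_\lambda h_n-h_n\|^2\,d\sigma(\lambda)\to0.
\]

b) Let $U$ on $\cK_+\supset\cK$ be the minimal isometric dilation of $C_B$, so that $P_\cK U=C_BP_\cK$ \cite[Ch.\ I]{SzNF}. Call $x\in\cK_+$ \emph{good} if there are bounded $Y_n:\cH\to\cK_+$ with $Y_nC=UY_n$ on $\cC$ and $\|Y_n-x\otimes h_n\|\to0$. In this case $P_\cK Y_n\in\cI(A,B)$, so \eqref{eq:rich} holds for $k=P_\cK x$. The good vectors form a closed $U$-invariant subspace.

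By the Wold decomposition, $U$ is the orthogonal sum of an identity operator, the Cayley transform of a selfadjoint operator, and a unilateral shift. On the first summand $P_\cK$ vanishes, because $C_B$ has no non-zero fixed vector. The second consists of good vectors by a). In the third, the vectors $U^j(I-U)w$ with $w\in\ker U^*$ are total. It thus suffices to show that $(I-U)w$ is good for every unit vector $w\in\ker U^*$.

Since $A$ is symmetric, $C_0$ is a partial isometry and $C_0C_0^*=I-Q_i$. A telescoping sum gives $\sum_{j\geq0}\|Q_iC_0^{*j}f\|^2\leq\|f\|^2$. Therefore
\[
Z_nf:=\sum_{j\geq0}\langle h_n,Q_iC_0^{*j}f\rangle\,U^jw
\]
defines contractions, which tend to $0$ strongly by dominated convergence. They satisfy $Z_nC=UZ_n$ on $\cC$, and so do $Y_n:=(I-U)Z_n$. Now
\[
Y_nP=Z_n(I-C)P=2iZ_nKP
\]
tends to $0$ in norm, because $K$ is compact. Hence so does $Y_n(I-Q_i)=Y_nC_0C_0^*=UY_nPC_0^*$. Finally, $Y_nQ_i=(I-U)w\otimes Q_ih_n$, and the claim follows from \eqref{eq:layer}.

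c) Let $\theta$, of either sign, and $\Psi$ be as in Lemma \ref{lem:prop}. Let $k(\cdot)$ be a continuously differentiable solution of $k'=-iBk$ between $0$ and $\theta$. Put
\begin{equation}\label{eq:loop}
Y_nf:=\langle h_n,f\rangle k(0)+\int_0^\theta\langle h_n,\Psi(s)f\rangle k'(s)\,ds.
\end{equation}
For $f\in\cD(A)$, an integration by parts yields
\begin{equation}\label{eq:loop2}
Y_nf=-i\int_0^\theta\langle h_n,\Psi(s)Af\rangle k(s)\,ds.
\end{equation}
So $Y_nf\in\cD(B)$ and $BY_nf=Y_nAf-\langle h_n,Af\rangle k(0)=Y_nAf$. The adjoints of the compact operators $\int_{s_1}^{s_2}\Psi(s)\,ds$ map $h_n$ to a null sequence. Approximating $k'$ uniformly by step functions, we conclude that $\|Y_n-k(0)\otimes h_n\|\to0$.

Now let $x\in\cD(B)$. If the imaginary part is bounded, take $\theta<0$ and $k(s)=e^{-isB}x$. If $A$ is null controllable in every positive time, take $k(s)=e^{i(\theta-s)B}x$ with $\theta>0$ arbitrarily small. In both cases, the vectors $k(0)$ are dense in $\cK$.
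\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $A$ satisfy (C) and let $B$ be maximally dissipative in $\cK$. Assume that $A$ is symmetric, or that $A$ satisfies (N), or that $B$ is normal. Then:
\begin{enumerate}
\item[i)] $B$ is similar to an extension of $A$ in $\cH$ if and only if $\cI(A,B)$ contains an operator that is bounded below.
\item[ii)] If $\cI(A,B)$ contains an isometry, in particular if $B$ is any exit space extension of $A$, then for every $0<\eps<1$ there are a unitary $W:\cH\to\cK$ and an operator $X$ such that
\[
\|X-W\|<\eps\qquad\text{and}\qquad A\subset X^{-1}BX.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
ii) Let $W_0\in\cI(A,B)$ be an isometry, and let $\{f_n\}$ and $\{k_n\}$ be dense sequences in $\cH$ and $\cK$. By Lemmas \ref{lem:rich} and \ref{lem:rot}, we can successively choose isometries $W_n$, operators $Y_n\in\cI(A,B)$ and vectors $x_n\in\cH$ such that $W_n=W_{n-1}$ on $\spann\{f_j,x_j:j<n\}$ and
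\[
\|W_nx_n-k_n\|<2^{-n}\eps,\qquad\|E_n\|<2^{-n}\eps,\quad\text{where }E_n:=W_n-W_{n-1}-Y_n.
\]
The $W_n$ converge strongly to an isometry $W$. As $Wx_n=W_nx_n$, the range of $W$ is dense, so $W$ is unitary. The operators
\[
W_0+\sum_{j=1}^nY_j=W_n-\sum_{j=1}^nE_j
\]
belong to $\cI(A,B)$ and converge strongly to $X:=W-\sum_jE_j$. Thus $X\in\cI(A,B)$ and $\|X-W\|<\eps$. In particular, $X$ is bijective.

i) Necessity is clear. If $X_0\in\cI(A,B)$ is bounded below, it is an isometry for the equivalent norm $\|X_0f\|$ on $\cH$. The proof of ii) applies in this norm, since it only uses that $\cI(A,B)$ is rich and strongly closed.
\end{proof}

The extension $X^{-1}BX$ in ii) is maximally dissipative for the norm $\|Xf\|$, which lies between $(1-\eps)\|f\|$ and $(1+\eps)\|f\|$. The following example shows that $\eps=0$ is impossible in general.

\begin{example}\label{ex:rigid}
Let $\cH=\bigoplus_{n\geq0}L^2(0,3^{-n})$, and let $A$ be the orthogonal sum of the operators $-i\,d/dx$ on $H^1_0(0,3^{-n})$. It is symmetric and satisfies (C). The antiperiodic extension $B_n$ of the $n$-th summand has the simple eigenvalues $\Sigma_n:=3^n\pi(2\Z+1)$, and $\Sigma_0\supset\Sigma_1\supset\dots$. Put $B:=0\oplus\bigoplus_nB_n$ on $\C\oplus\cH$.

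Suppose that an extension $\widehat A$ of $A$ in $\cH$ is unitarily equivalent to $B$. Let $\Pi_\lambda$ be its eigenprojections, and let $e_\lambda(x):=e^{i\lambda x}\in L^2(0,1)$. Since $\widehat A\subset A^*$, the compression of $\Pi_\lambda$ to $L^2(0,1)$ has the form $c_\lambda\,e_\lambda\otimes e_\lambda$. Hence, on $L^2(0,1)$,
\[
I=c_0\,e_0\otimes e_0+\sum_{\lambda\in\Sigma_0}c_\lambda\,e_\lambda\otimes e_\lambda.
\]
The $e_\lambda$ with $\lambda\in\Sigma_0$ form an orthonormal basis, and none of them is orthogonal to $e_0$. Comparing matrix entries gives $c_0=0$ and $c_\lambda=1$, so $\Pi_\lambda e_\lambda=e_\lambda$ for $\lambda\in\Sigma_0$. Thus $\widehat A=B_0\oplus\widehat A_1$. All eigenvalues of $B$ have finite multiplicity, so $\widehat A_1$ is unitarily equivalent to $0\oplus\bigoplus_{n\geq1}B_n$. Rescaling and repeating the argument, we obtain $\widehat A=\bigoplus_nB_n$. This operator has trivial kernel, which is a contradiction.
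\end{example}

For non-symmetric $A$ and general $B$, Condition (C) alone is not sufficient.

\begin{example}\label{ex:blaschke}
In $\ell^2(\N^2)$, let $Ve_{mn}=(m+n)e_{mn}$. Let $A$ be the restriction of $iV$ to those $f\in\cD(V)$ with $\sum_nf_{mn}=0$ for every $m$. Then $A$ is closed and dissipative and satisfies (C). Let $B_1$ be multiplication by $\lambda$ in the Hardy space $H^2(\C_+)$, so that $B:=iV\oplus B_1$ is an exit space extension.

Let $Y\in\cI(A,B_1)$. Fix $m$ and put $y_n:=Ye_{mn}$ and $\lambda_n:=i(m+n)$. Applying $YA\subset B_1Y$ to $e_{mn}-e_{ml}$, we get $(\lambda-\lambda_n)y_n=(\lambda-\lambda_l)y_l$. So $y_n$ vanishes at all $\lambda_l$ with $l\neq n$. These points violate the Blaschke condition, and hence $Y=0$. Therefore $B$ is not similar to any extension of $A$ in $\cH$.
\end{example}

\section{Applications to the inverse eigenvalue problem}\label{sec:appl}
\subsection{From frames to Riesz bases}
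Recall that $\{\psi_j\}$ is a \emph{frame} if $f\mapsto(\langle\psi_j,f\rangle)_j$ is bounded and bounded below as a map into $\ell^2$. It is a \emph{Parseval frame} if this map is isometric, and a \emph{Riesz basis} if it is bounded and bijective. We allow a frame to contain zero vectors.

\begin{corollary}\label{cor:frame}
Let $A$ satisfy (C) and let $\Imag\lambda_j\geq0$ for $j\in\N$. If $\cH$ has a frame with $\psi_j\in\ker(A^*-\overline{\lambda_j})$ for every $j$, then it has a Riesz basis with the same property. If the frame is Parseval, the Riesz bounds can be taken arbitrarily close to $1$.
\end{corollary}

\begin{proof}
Let $B$ be the diagonal operator with entries $\lambda_j$. A bounded map $f\mapsto(\langle\psi_j,f\rangle)_j$ belongs to $\cI(A,B)$ exactly when $A^*\psi_j=\overline{\lambda_j}\psi_j$ for all $j$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{The Laplacian}
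Let $\Omega\subset\R^d$, $d\geq2$, be a non-empty bounded open set, and let $A=-\Delta$ on $H^2_0(\Omega)$. Condition (C) holds by Rellich's theorem and because all harmonic polynomials lie in $\ker A^*$. Given $\mu_j\geq0$, a Riesz basis of $L^2(\Omega)$ with
\begin{equation}\label{eq:helm}
-\Delta\psi_j=\mu_j\psi_j\quad\text{in }\Omega
\end{equation}
is the system of eigenfunctions of a closed restriction of the maximal Laplacian $A^*$, that is, of a boundary value problem on $\Omega$.

\begin{example}
Let $\Omega'\supset\Omega$ be any bounded open set. The restrictions to $\Omega$ of its normalized Dirichlet eigenfunctions form a Parseval frame. Hence some boundary value problem on $\Omega$ has exactly the Dirichlet eigenvalues of $\Omega'$, with their multiplicities, and an almost orthonormal basis of eigenfunctions. By adding zero vectors to the frame, we may moreover insert any sequence of further eigenvalues $\mu\geq0$.
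\end{example}

Let us determine how sparse the eigenvalues can be. Write $n(r):=\#\{j:\mu_j\leq r^2\}$, and let $c_d$ be $(2\pi)^{-d}$ times the volume of the unit ball.

\begin{theorem}\label{thm:weyl}
i) If $L^2(\Omega)$ has a Riesz basis satisfying \eqref{eq:helm}, then $\liminf_{r\to\infty}r^{-d}n(r)\geq c_d|\Omega|$.

ii) If $n(r)=c_dvr^d+o(r^{d-1})$ with $v>|\overline\Omega|$, then such a Riesz basis exists.
\end{theorem}

\begin{proof}
i) Let $Xf:=(\langle\psi_j,f\rangle)_j$ and $\kappa:=\|X\|\|X^{-1}\|$, and let $B$ be diagonal with entries $\mu_j$. Fix $p\in\N$. By Weyl's law for the Dirichlet problem for $\Delta^{2p}$ on smooth subdomains, there are subspaces $\cM_r\subset H^{2p}_0(\Omega)$ of dimension at least $(c_d|\Omega|-o(1))r^d$ on which $\|\Delta^pf\|\leq r^{2p}\|f\|$. For $f\in\cM_r$,
\[
\|B^pXf\|=\|X\Delta^pf\|\leq\kappa r^{2p}\|Xf\|.
\]
The min-max principle gives $n(\kappa^{1/(2p)}r)\geq\dim\cM_r$. Let $r\to\infty$ and then $p\to\infty$.

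ii) By Corollary \ref{cor:frame}, it is enough to find a frame. Cover $\Omega$ by $N$ distinct cubes $\delta(z_m+[0,1)^d)$, $z_m\in\Z^d$, of total volume $v'<v$. Choose $a\in\R^d$ such that the numbers $e^{i\delta a\cdot z_m}$ are distinct, and put
\[
\Lambda:=\bigcup_{l=0}^{N-1}\Big(la+\frac{2\pi}\delta\Z^d\Big).
\]
The plane waves $e^{i\xi\cdot x}$, $\xi\in\Lambda$, form a frame of $L^2(\Omega)$, by a standard argument (cf.\ \cite{Kol}). Indeed, the coefficients of $f$ belonging to the $l$-th coset are the Fourier coefficients of $e^{-ila\cdot x}\sum_me^{-il\delta a\cdot z_m}f(x+\delta z_m)$ on $[0,\delta)^d$, and the Vandermonde matrix $(e^{-il\delta a\cdot z_m})$ is invertible.

Let $\rho:=\sup_\Omega|x|$. Suppose that each frequency is moved by at most $\eta$. Expanding the exponential as in \cite{DS}, we see that the coefficient map changes by at most $e^{d\rho\eta}-1$ times its norm. Fix $\eta<1/(3\rho)$ so small that every such perturbed system is a frame.

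By the classical lattice point estimate \cite{Hlawka}, the number of $\xi\in\Lambda$ with $|\xi|\leq r$ is $c_dv'r^d+o(r^{d-1})$. So, for all large $m$, the interval $(m\eta,(m+1)\eta]$ contains strictly more of the numbers $\sqrt{\mu_j}$ than of the numbers $|\xi|$, both counted with multiplicity. We can thus assign distinct indices $j$ to all but finitely many $\xi\in\Lambda$, in such a way that $\sqrt{\mu_j}$ and $|\xi|$ lie in the same interval and each of these intervals retains an unused index. Move each such $\xi$ radially to the sphere of radius $\sqrt{\mu_j}$, and let $\psi_j$ be the resulting plane wave. We obtain a frame with finitely many elements removed. Its coefficient map has closed range and a finite-dimensional kernel.

Let $f\neq0$ be in this kernel. Choose a unit vector $\omega$ such that $s\mapsto\int_\Omega e^{-is\omega\cdot x}f(x)\,dx$ does not vanish identically. By Jensen's formula, this entire function has at most $3\rho r+O(1)$ zeros in $|s|\leq r$. Since $1/\eta>3\rho$, it is non-zero at $\sqrt{\mu_j}$ for infinitely many unused $j$. Adding one of the corresponding plane waves lowers the dimension of the kernel. After finitely many steps we have a frame, and we put $\psi_j:=0$ for the remaining indices.
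\end{proof}

\begin{remark}
If $|\partial\Omega|=0$, the sequence $\mu_j=(j/(c_dv))^{2/d}$ is therefore attained for every $v>|\Omega|$ and for no $v<|\Omega|$. We do not know what happens for $v=|\Omega|$.
\end{remark}

\section{Extensions with finite extinction time}\label{sec:ext}
In this section, we remove the $\eps$ from Theorem \ref{thm:main} for one particular $B$. In $L^2(0,T;\ell^2)$, let
\[
L_T:\qquad\cD(L_T)=\{y\in H^1(0,T;\ell^2):y(T)=0\},\qquad L_Ty=-iy'.
\]
This operator is maximally dissipative, with
\begin{equation}\label{eq:flux}
2\Imag\langle y,L_Ty\rangle=\|y(0)\|^2.
\end{equation}
Its semigroup is the left shift, so $e^{iTL_T}=0$.

The error in Lemma \ref{lem:rot} will be absorbed with the help of the next proposition, which does not need (C). Let $\cT$ be the real linear space of bounded selfadjoint operators $E$ on $\cH$ with $\Imag\langle Ef,Af\rangle=0$ for all $f\in\cD(A)$.

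\begin{proposition}\label{prop:gram}
Let $A$ be null controllable in time $\tau$, with a propagator satisfying $\|\Psi(t)\|\leq M$, and let $T\geq51M\tau$. For every $E\in\cT$ with $\|E\|\leq1/4$, there is $X\in\cI(A,L_T)$ with $X^*X=I+E$.
\end{proposition}

\begin{proof}
Put $G:=I+2E$, so that $1/2\leq G\leq3/2$. It suffices to find $X_1\in\cI(A,L_T)$ with
\begin{equation}\label{eq:step}
E_1:=G-X_1^*X_1\in\cT\qquad\text{and}\qquad\|E_1\|\leq1/4.
\end{equation}
Indeed, then $I+E=\frac12X_1^*X_1+\frac12(I+E_1)$. Iteration gives $I+E=\sum_n2^{-n}X_n^*X_n$, and we take $Xf:=\bigoplus_n2^{-n/2}X_nf$, identifying $\bigoplus_n\ell^2$ with $\ell^2$.

The operator $A$ is dissipative in the space $\cH_G$, which is $\cH$ with the inner product $\langle G\,\cdot,\cdot\rangle$. Let $B$ be a maximally dissipative extension in $\cH_G$, and let $U(t):=e^{itB}$. Let $\cE$ be the Hilbert space obtained from the non-negative form $2\Imag\langle Gf,Bf\rangle$ on $\cD(B)$, and let $J:\cD(B)\to\cE$ be the canonical map. It is bounded in the graph norm, and
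\begin{equation}\label{eq:energy}
\frac d{dt}\|U(t)f\|_G^2=-\|JU(t)f\|^2\qquad\text{for }f\in\cD(B).
\end{equation}

Let $T_1:=T-\tau\geq50M\tau$. On $[0,T_1]$, define
\[
b(t):=\sqrt{2/T_1}\,\sin(\pi t/T_1),\qquad a(t):=\Big(\int_t^{T_1}b(s)^2\,ds\Big)^{1/2},
\]
and extend both by $0$ for $t>T_1$. Then $a(0)=1$ and $b(0)=0$. Inserting the factor $-\cos(\pi s/T_1)$ under the integral gives $a(t)^2\geq\frac2{3\pi}\sin^3(\pi t/T_1)$. Hence $a'^2=b^4/(4a^2)\leq3\pi/(2T_1^2)$. Also, $\int b'^2=\pi^2/T_1^2$.

For $f\in\cD(B)$, we define two functions with values in $\cE\oplus\cH_G$, which we embed in $\ell^2$:
\[
(X_0f)(t):=\big(a(t)JU(t)f,\;b(t)U(t)f\big),\qquad(Rf)(t):=\big(a'(t)JU(t)f,\;b'(t)U(t)f\big).
\]
By \eqref{eq:energy}, we have $\|(X_0f)(t)\|^2=-\frac d{dt}\big(a(t)^2\|U(t)f\|^2_G\big)$ and $\int_0^\infty\|JU(t)f\|^2dt\leq\|f\|_G^2$. Since $3\pi/2+\pi^2<16$, both maps extend to bounded operators from $\cH$ to $L^2(0,\infty;\ell^2)$ with
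\[
X_0^*X_0=G\qquad\text{and}\qquad\|R\|\leq4\|G\|^{1/2}/T_1.
\]
For $f\in\cD(B^2)$, and then by approximation for all $f\in\cD(B)$, the function $X_0f$ lies in $H^1$ and
\[
(X_0f)'=iX_0Bf+Rf,\qquad(X_0f)(0)=(Jf,0).
\]

We cancel the term $Rf$ by means of the propagator. Let $\mathcal S_\sigma$ be the right shift on $L^2(0,\infty;\ell^2)$, whose generator is $-d/dt$ on $H^1_0$, and put
\[
Z:=\int_0^\tau\mathcal S_\sigma R\Psi(\sigma)\,d\sigma.
\]
For $f\in\cD(A)$, the function $\sigma\mapsto R\Psi(\sigma)f$ is continuously differentiable. An integration by parts thus shows that $Zf\in H^1_0$ and $(Zf)'=Rf+iZAf$. All functions in the range of $X_1:=X_0-Z$ are supported in $[0,T]$. Consequently, $X_1\in\cI(A,L_T)$ and $(X_1f)(0)=(Jf,0)$ for $f\in\cD(A)$.

By \eqref{eq:flux}, we get $\Imag\langle X_1^*X_1f,Af\rangle=\frac12\|Jf\|^2=\Imag\langle Gf,Af\rangle$, which means that $E_1\in\cT$. Finally, $\|Z\|\leq M\tau\|R\|\leq0.08\,\|G\|^{1/2}$, so
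\[
\|E_1\|\leq(2\cdot0.08+0.08^2)\|G\|\leq0.2496.
\]
This proves \eqref{eq:step}.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $A$ satisfy (C) and (N), and let $\tau$, $M$ and $T$ be as in Proposition \ref{prop:gram}. Then $A$ has a maximally dissipative extension $\widehat A$ in $\cH$ which is unitarily equivalent to $L_T$. In particular,
\[
\|e^{it\widehat A}\|\leq1\quad\text{for all }t\geq0\qquad\text{and}\qquad e^{iT\widehat A}=0.
\]
\end{theorem}

\begin{proof}
Write $\ell^2=\bigoplus_{p\geq1}\cE_p$ with infinite-dimensional $\cE_p$, and let $\cK_p:=L^2(0,T;\cE_1\oplus\dots\oplus\cE_p)$. Let $\cJ_p$ consist of those $Y\in\cI(A,L_T)$ which have range in $\cK_p$ and map $\cD(A)$ into $H^1_0$.

We first check that $\cJ_p$ is rich as a space of operators into $\cK_p$. Let $k\in\cK_p$ be smooth with compact support in $(0,T)$. Suppose that the translates $k(\cdot-s)$, for $s$ between $0$ and $\theta$, are all supported in $(0,T)$. They then solve $k'=-iL_Tk$ as a function of $s$ and may be used in \eqref{eq:loop}. By \eqref{eq:loop2}, the resulting $Y_n$ belong to $\cJ_p$. If $A$ is null controllable in every positive time, a small $\theta>0$ will do. Otherwise, fix $\tau<\theta_0<T/2$ and split $k$ smoothly into parts supported in $(0,T-\theta_0)$ and in $(\theta_0,T)$. For these parts, use $\theta=\theta_0$ and $\theta=-\theta_0$ respectively.

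Now let $W\in\cI(A,L_T)$ be an isometry with range in $\cK_p$, let $\cF\subset\cH$ be finite-dimensional, and let $k\in\cK_p$. For $\eps<1/12$, take $W'$ and $Y\in\cJ_p$ from Lemma \ref{lem:rot}, and put
\[
X:=W+Y,\qquad E:=X^*X-I,\qquad\kappa:=12\eps.
\]
Then $\|E\|\leq3\eps$, because $\|X-W'\|<\eps$. Moreover, $(Xf)(0)=(Wf)(0)$ for $f\in\cD(A)$, so $E\in\cT$ by \eqref{eq:flux}. Proposition \ref{prop:gram} provides $Z\in\cI(A,L_T)$ with $Z^*Z=I-\frac{1-\kappa}\kappa E$, and we may take its range in $L^2(0,T;\cE_{p+1})$. Therefore
\[
W'':=\sqrt{1-\kappa}\,X+\sqrt\kappa\,Z
\]
is an isometry in $\cI(A,L_T)$ with range in $\cK_{p+1}$, and $\|W''-W'\|=O(\sqrt\eps)$. By taking $\eps$ small, we can make both $\|(W''-W)\!\upharpoonright_\cF\|$ and $\dist(k,\ran W'')$ as small as we wish.

Proposition \ref{prop:gram} with $E=0$ gives an isometry $W_0\in\cI(A,L_T)$ with range in $\cK_1$. Let $\{f_n\}$ be dense in $\cH$, and let $\{k_n\}$ be dense in the unit ball of $\bigcup_p\cK_p$. Repeating the step above, with $p$ enlarged as necessary, we obtain isometries $W_n\in\cI(A,L_T)$ such that, with $x_n:=W_n^*k_n$,
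\[
\|W_nx_n-k_n\|<2^{-n},\qquad\|(W_n-W_{n-1})f\|\leq2^{-n}\|f\|\quad\text{for }f\in\spann\{f_j,x_j:j<n\}.
\]
They converge strongly to an isometry $W\in\cI(A,L_T)$ with $\|Wx_n-k_n\|\leq2^{1-n}$. So $W$ is unitary, and $\widehat A:=W^*L_TW$ is the desired extension.
\end{proof}

Since the semigroup of an extension is itself a propagator, we obtain a complete criterion when the imaginary part is bounded.

\begin{corollary}
Let $A=S+iV$ satisfy (C), where $S$ is symmetric and $V\geq0$ is bounded. Then $A$ has a maximally dissipative extension in $\cH$ whose semigroup vanishes in finite time if and only if $A$ is null controllable in some time.
\end{corollary}

\begin{remark}\label{rem:proper}
If $A$ is symmetric, then \eqref{eq:flux} gives $W\cD(A)\subset H^1_0$, so $\widehat A\subset A^*$. Wirtinger's inequality then yields $\|Af\|\geq(\pi/T)\|f\|$, so $T$ cannot be arbitrarily small.

If $A=S+iV$ with $V\neq0$, then $\widehat A$ is never a proper extension of the dual pair $(S+iV,S-iV)$. Indeed, $\widehat A\subset(S-iV)^*$ would give $S-iV\subset\widehat A^*$. But $L_T$ and $L_T^*$ agree on the intersection of their domains, which would force $V=0$.
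\end{remark}

\begin{example}[Schr\"odinger and heat equations]
Let $\Omega\subset\R^d$, $d\geq2$, be bounded and open. Let $A=-\zeta\Delta$ on $H^2_0(\Omega)$, where $\zeta\neq0$ and $\Imag\zeta\geq0$. Condition (C) holds as before. To verify (N), we use the construction of Jones \cite{Jones}; see also \cite{Littman}.

Put $z:=-i\zeta$, so that $iA=z\Delta$ and $\Real z\geq0$. Given $\tau>0$, let $\chi$ be a Gevrey function of order less than $2$ which equals $0$ for $t\leq\tau/3$ and $1$ for $t\geq2\tau/3$. With $g(t):=\chi(t)(4\pi zt)^{-1/2}$, the series
\[
\varphi(t,x_1):=\sum_{n\geq0}\frac{x_1^{2n}}{(2n)!}\,z^{-n}g^{(n)}(t)
\]
converges locally uniformly with all derivatives and solves $\partial_t\varphi=z\partial_1^2\varphi$. It vanishes for $t\leq\tau/3$. For $t>2\tau/3$, it is the Taylor series of the kernel of $e^{zt\partial_1^2}$. Extend $f\in L^2(\Omega)$ by zero and put
\[
\Psi(t)f:=\big(e^{zt\Delta}f-\varphi(t,\cdot)*e^{zt\Delta'}f\big)\!\upharpoonright_\Omega,
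\]
where the convolution is in $x_1$ and $\Delta'$ is the Laplacian in the other variables. As $\Omega$ is bounded, this is a propagator with $\Psi(0)=I$ and $\Psi(\tau)=0$.

Theorem \ref{thm:ext} therefore applies. For $\zeta=1$, it gives a time-independent dissipative boundary condition for the Schr\"odinger equation under which every state is absorbed by time $T$. For $\zeta=i$, the adjoint semigroup $(e^{it\widehat A})^*$ is contractive, solves the heat equation in $\Omega$ and vanishes at time $T$.

Both statements are false on a bounded interval. Suppose that an extension $\widehat A$ generated a nilpotent semigroup there. Then $\widehat A^{-1}$ would be quasinilpotent. It would also be of trace class, since it agrees with a multiple of the inverse Dirichlet Laplacian on $\ran(A)$, which has codimension two. So $(\widehat A-\lambda)^{-1}$ would be entire of exponential type zero \cite[Ch.\ V, \S5]{GK}. As the Fourier transform of a bounded function with compact support, it would be bounded on $\R$. It would thus be constant, which is impossible.
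\end{example}

\begin{example}[Wave equation]
Let $\Omega\subset\R^d$, $d\geq2$, be bounded and open. Let $\cH=H^1_0(\Omega)\oplus L^2(\Omega)$ with the energy norm, and define
\[
iA(u,v):=(v,\Delta u)\qquad\text{on}\qquad\cD(A)=H^2_0(\Omega)\oplus H^1_0(\Omega).
\]
Then $A$ is closed and symmetric. It satisfies (C), because $(0,h)\in\ker A^*$ for every harmonic $h\in L^2(\Omega)$.

Let $\Phi(t)$ be the compression to $\cH$ of the free wave group on $\R^d$. It is a propagator on $\R$. For large $|t|$ and bounded $x$, the fundamental solution is a constant multiple of $(t^2-|x|^2)^{-(d-1)/2}$, the constant being zero for odd $d$. Hence $\|\Phi(\pm\tau)\|<1$ for large $\tau$. Following Russell \cite{Russell}, we put
\[
\Psi(t):=\big(I-\Phi(\tau)\Phi(-\tau)\big)^{-1}\big(\Phi(t)-\Phi(\tau)\Phi(t-\tau)\big).
\]
This is a propagator with $\Psi(0)=I$ and $\Psi(\tau)=0$, so (N) holds and Theorem \ref{thm:ext} applies.

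By Remark \ref{rem:proper}, we have $\widehat A\subset A^*$. Hence the trajectories $(u,v)$ of $e^{it\widehat A}$ satisfy $v_t=\Delta u$ and $\Delta u_t=\Delta v$ in the sense of distributions. Thus $v$ solves $v_{tt}=\Delta v$ in $\Omega$, with arbitrary data in $L^2(\Omega)\times H^{-1}(\Omega)$. Its energy $\|v\|^2_{L^2}+\|v_t\|^2_{H^{-1}}$ never increases, and it is zero from time $T$ on.
\end{example}

\end{document}
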